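\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\E}{\widehat{\mathcal E}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Norm limits of elementary operators]{Spectra of norm limits of
elementary operators on hypocompact Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulman and Turovskii proved that the spectrum is subadditive and
submultiplicative on the elementary operators of a hypocompact Banach algebra
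commutative modulo the radical. We extend this theorem to norm limits of
elementary operators and show that the extension is best possible. In
particular, there is a closed algebra of compact quasinilpotent operators on
Hilbert space on which the spectra of such limits run through all compact
connected sets containing zero. Three questions of Shulman and Turovskii are
answered in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of an elementary operator $x\mapsto\sum_k a_kxb_k$ is well
understood when the families $\{a_k\}$ and $\{b_k\}$ are commutative
\cite{Curto}. Shulman and Turovskii \cite{ST} found that, in the presence of
some compactness, commutativity modulo the Jacobson radical is enough to
control it.

An element $a$ of a Banach algebra $A$ is \textit{compact} (\textit{of finite
rank}) if the operator $x\mapsto axa$ is so. The algebra is
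\textit{bicompact} if all operators $x\mapsto axb$ are compact. It is
\textit{hypocompact} (\textit{hypofinite}) if a non-zero compact (finite rank)
element can be found in every non-zero quotient of $A$. By \cite[Theorem 5.2
and Corollary 5.4]{ST}, if $A$ is hypocompact and commutative modulo the
radical, then its elementary operators form a \textit{spectrally computable}
algebra. This means that any two of them satisfy
\begin{equation}\label{comp}
\sigma(S+T)\subset\sigma(S)+\sigma(T),\qquad
\sigma(ST)\subset\sigma(S)\sigma(T).
\end{equation}
Infinite sums with $\sum_k\|a_k\|\|b_k\|<\infty$ are also allowed
\cite[Remark 5.5]{ST}.

The natural next step is to pass to $\Mul(A)$, the norm closed algebra
generated by the left and right multiplications on $A$. Its elements are
called \textit{generalized multiplication operators}. Partial results were
obtained in \cite[Sections 5.3 and 5.4]{ST}. For instance, $\Mul(A)$ inherits
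commutativity modulo the radical from $A$ when the finite rank elements are
dense in $A$. Two problems were left open there, and we are not aware of later
progress on them. First, is $\Mul(A)$ radical for every radical bicompact $A$,
or at least for every \textit{Volterra algebra}, that is, every closed algebra
of compact quasinilpotent operators? Second, is every radical bicompact
algebra \textit{permanently radical}, in the sense that the closure of each of
its continuous homomorphic images in a Banach algebra is radical?

We determine the exact form which the computability theorem takes in the norm
closure. To each norm limit $T$ of elementary operators, acting on any Banach
bimodule over hypocompact algebras commutative modulo the radical, we attach a
set $\sigma_0(T)$ computed from the characters of the coefficient algebras.
The map $\sigma_0$ always satisfies (\ref{comp}), and
\textit{$\sigma_0(T)$ is a countable compact subset of $\sigma(T)$ which meets
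every component of $\sigma(T)$} (Theorem \ref{symbol}). Moreover,
\textit{if each coefficient algebra is hypofinite or satisfies a polynomial
identity, then $\sigma=\sigma_0$, so the whole norm closure is spectrally
computable} (Theorem \ref{full}).

The main part of the paper shows that nothing more is true in general.
\textit{Every pair consisting of a non-empty compact set and a countable
compact subset meeting all its components occurs as
$(\sigma(T),\sigma_0(T))$} (Theorem \ref{pairs}). In the radical case one
algebra suffices: \textit{there is a Volterra algebra $V$ on $\ell_2$ such
that $\Mul(V)$ is the direct sum of its radical and an isomorphic copy of a
non-zero $C^*$-algebra, and the spectra of the elements of $\Mul(V)$ are
precisely the compact connected sets containing $0$} (Theorem \ref{hilbert}).
This solves the first problem.

The construction rests on a solution of the second problem. \textit{A
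separable Banach algebra contains a dense continuous image of a radical
bicompact algebra if and only if it has a dense subalgebra whose finite
subsets have zero joint spectral radius} (Corollary \ref{perm}). This is a
non-commutative counterpart of a renorming theorem of Bonsall \cite{Bons},
which was applied to one quasinilpotent operator in \cite[Theorem 5.15]{ST}.
Without compactness, a radical algebra that is not permanently radical was
known from \cite[Example 9.3]{Dix}. As a by-product we show that
hypocompactness does not pass to closed subalgebras, which answers a question
in \cite[Section 3.9]{ST}.

Several ingredients are borrowed. The $C^*$-algebra comes from C.~J.~Read's
construction of a $C^*$-algebra with a dense nil subalgebra; see \cite{Sk} for
an account and a generalization. The extension of an algebra by a left module
is taken from \cite[Theorem 5.20]{ST}. Prescribed spectra are obtained from
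Blanchard's embedding theorem \cite{Bl}. The new step is to make the
approximate identity of a given algebra survive in a dense radical subalgebra
with compact multiplications. This allows elementary operators to cancel the
action on the subalgebra while keeping the action on the module.

\section{Preliminary results}

\subsection{Notation}

Scalars are complex, quotients are taken by closed ideals, and finite sets
count as countable. We write $A^1$ for $A$ with a new identity adjoined, under
the $\ell_1$-norm, and $\B(X)$ for the bounded operators on $X$. The spectrum
of an operator on $X$ is taken in $\B(X)$. References to \cite{ST} follow the
arXiv version.

For a finite subset $M$ of a normed algebra, $\|M^k\|$ is the largest norm of
a product of $k$ elements of $M$, and $\rho(M)=\lim\|M^k\|^{1/k}$ is the joint
spectral radius \cite{RS}. A normed algebra is \textit{finitely
quasinilpotent} if $\rho(M)=0$ for all its finite subsets $M$. Expanding
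products, one sees that a finite set with $\rho(M)=0$ generates a finitely
quasinilpotent algebra.

Let $U\ne0$ be a Banach bimodule over Banach algebras $A_1,A_2$, and put
$L_au=au$, $R_bu=ub$. We denote by $\E(U)$ the algebra of
\textit{multiplication operators}
\begin{equation}\label{mult}
T=\sum_kL_{a_k}R_{b_k},\qquad a_k\in A_1^1,\quad b_k\in A_2^1,\quad
\sum_k\|a_k\|\|b_k\|<\infty,
\end{equation}
normed as a quotient of $A_1^1\widehat\otimes(A_2^1)^{\mathrm{op}}$. Finite
sums are the \textit{elementary operators}. The closure of $\E(U)$ in $\B(U)$
is denoted by $\M(U)$. Thus $\M(A)=\Mul(A)+\mathbb C1$.

We use Newburgh's theorem \cite{New}: if $T_n\to T$ and $F$ is a non-empty
clopen subset of $\sigma(T)$, then every neighbourhood of $F$ meets
$\sigma(T_n)$ for large $n$. In particular, a compact operator which is a
limit of quasinilpotent ones is quasinilpotent.

\subsection{Hypocompact algebras}

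The following facts are taken from \cite{ST}. For (i) and (ii) see Section 3.9
there, in particular Theorem 3.52. Part (iii) combines that theorem with
Theorem 4.3 and Corollary 4.4.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] Bicompact algebras are hypocompact. Quotients and extensions of
hypocompact algebras are hypocompact.
\item[(ii)] The radical of a hypocompact Banach algebra is finitely
quasinilpotent.
\item[(iii)] If $A_1,A_2$ are hypocompact and commutative modulo the radical,
then so is $\E(U)$. The spectrum of an element of $\E(U)$ in this algebra is
countable and equals its spectrum in $\B(U)$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{scattered}
The character space of a unital hypocompact Banach algebra is totally
disconnected, and each continuous complex function on it has countable range.
\end{lemma}

\begin{proof}
Let $F$ be a non-empty closed set of characters. The quotient by
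$\bigcap_{\chi\in F}\ker\chi$ is commutative and has a compact element
$a\ne0$. Take $\chi_0\in F$ with $\chi_0(a)\ne0$. The members $\chi$ of $F$
are linearly independent eigenvectors of the compact operator $(L_{a^2})^*$,
with eigenvalues $\chi(a)^2$. So only finitely many of them satisfy
$|\chi(a)|>|\chi_0(a)|/2$, and $\chi_0$ is isolated in $F$. It follows that
the components are singletons. Continuous functions on a compact space
without perfect subsets have countable range by \cite{Rud}.
\end{proof}

\subsection{$C^*$-algebras with dense nil subalgebras}

The next lemma is Read's construction (see \cite{Sk}) with a coefficient
algebra $\Cc$ inserted. We prove it in the form needed below.

\begin{lemma}\label{read}
Let $\Cc$ be a separable unital $C^*$-algebra. There are a faithful unital
representation of $C([0,1],\Cc)$ on a separable Hilbert space $X$ and a
separable $C^*$-algebra $B\subset\B(X)$ such that
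\begin{itemize}
\item[(i)] $B$ is the closure of an increasing union of nilpotent subalgebras;
\item[(ii)] $B$ contains $C_0((0,1],\Cc)$ and commutes with the constant
functions with values in the centre of $\Cc$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ be a positive operator on a separable Hilbert space $H$ with
$\sigma(\tau)=[0,1]$ and $\tau\xi=\xi$ for a unit vector $\xi$. By Herrero's
theorem \cite{Her}, a normal operator on $\ell_2$ whose spectrum is connected
and contains $0$ is a norm limit of nilpotents. Choose nilpotents $n_j$ with
$\|n_j-\tau\|\le2^{-j}$, $j\ge1$.

Let $H_k=\bigotimes_{j\ge k}(H,\xi)=H\otimes H_{k+1}$. The operator
$h_k=\tau\otimes\tau\otimes\cdots$ on $H_k$ is positive with spectrum $[0,1]$.
Since $\prod_j(1+2^{-j})<3$, the limit
\[
y_k=\lim_{l\to\infty}n_k\otimes\dots\otimes n_{l-1}\otimes h_l
\]
exists in norm, and $\|y_k-h_k\|\le6\cdot2^{-k}$. As $y_k=n_k\otimes y_{k+1}$,
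it is nilpotent.

Represent $\Cc$ faithfully and unitally on a separable Hilbert space $H_0$,
and put $X=H_0\otimes H_1$. Let $\mathcal D=C^*(1,n_1,n_2,\dots)$, so that
$\tau\in\mathcal D$, and let $\Cc_k=\Cc\otimes\mathcal D^{\otimes(k-1)}$ be
the spatial tensor product. Define operator algebras on $X$ by
\[
P_k=\mathrm{span}\{c\otimes h_k^m:c\in\Cc_k,\ m\ge1\},\qquad
N_k=\mathrm{span}\{c\otimes y_k^m:c\in\Cc_k,\ m\ge1\}.
\]
Each $P_k$ is self-adjoint and each $N_k$ is nilpotent. For $l>k$ we have
\[
c\otimes h_k^m=c'\otimes h_l^m,\qquad c\otimes y_k^m=c''\otimes y_l^m,
\]
where $c',c''\in\Cc_l$ have norm at most $3^m\|c\|$. So both sequences of
algebras increase. Since $\|y_l^m-h_l^m\|\to0$ as $l\to\infty$, their unions
have the same closure $B$. It remains to identify $C([0,1],\Cc)$ with
$\Cc\otimes C^*(1,h_1)$. Then $C_0((0,1],\Cc)$ is the closure of $P_1$, and
the centre of $\Cc$ commutes with every $P_k$.
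\end{proof}

\subsection{Paths of normal elements}

Let $\Ot$ be the Cuntz algebra, generated by isometries $v_1,v_2$ with
$v_1v_1^*+v_2v_2^*=1$. When $E$ is a singleton, the following lemma is also a
consequence of Gabe's embedding theorem \cite{Gabe}.

\begin{lemma}\label{paths}
Let $K\subset\mathbb C$ be compact and $\emptyset\ne E\subset K$. For
$\lambda\in E$ let $K_\lambda$ be the component of $K$ containing $\lambda$.
There is an equicontinuous family of paths $\gamma_\lambda:[0,1]\to\Ot$,
$\lambda\in E$, consisting of normal elements with spectra in $K$, such that
$\gamma_\lambda(0)=\lambda1$ and $\sigma(\gamma_\lambda(1))=K_\lambda$.
\end{lemma}

\begin{proof}
Let $Z$ be the compact space of non-empty closed subsets of $K$ with the
Hausdorff metric, and let $Y=\{(F,z)\in Z\times K:z\in F\}$. For $h\in C(Y)$
the function $F\mapsto\max_{z\in F}|h(F,z)|$ is continuous. Thus $C(Y)$ is a
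unital separable continuous field over $Z$ with nuclear fibres $C(F)$. By
\cite[Theorem 3.2]{Bl}, such a field has a unital $C(Z)$-linear
$*$-embedding into $C(Z,\Ot)$. In both algebras the norm of $h$ in the fibre
over $F$ is $\inf\{\|uh\|:u\in C(Z),\ u(F)=1\}$. Hence the embedding is
isometric on fibres. The image of the function $z$ is therefore a continuous
map $N:Z\to\Ot$ such that $N(F)$ is normal with spectrum $F$.

We use two classical facts \cite[Sections 13 and 14]{IN}. There is a Whitney
map, that is, a continuous function $\mu:Z\to[0,\infty)$ which vanishes on
singletons and is strictly increasing with respect to inclusion. Also, unless
$K_\lambda=\{\lambda\}$, there is an arc in $Z$ from $\{\lambda\}$ to
$K_\lambda$ which is linearly ordered by inclusion. Let $F_\lambda(s)$ be the
member of this arc with $\mu(F_\lambda(s))=s\mu(K_\lambda)$. In the
exceptional case put $F_\lambda(s)=\{\lambda\}$.

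By compactness of $Z$, the distance between nested sets $F\subset F'$ tends to
zero uniformly as $\mu(F')-\mu(F)\to0$. So the paths $F_\lambda$ are
equicontinuous, and we may take $\gamma_\lambda=N\circ F_\lambda$.
\end{proof}

\section{Generalized multiplication operators on Banach bimodules}

In this section $A_1,A_2$ are hypocompact Banach algebras commutative modulo
the radical, and $U\ne0$ is a Banach $(A_1,A_2)$-bimodule.

\subsection{The symbol and the components of the spectrum}

Let $\Delta_i$ be the character space of $A_i^1$. Denote by $\Sigma(U)$ the
set of pairs $(\varphi,\psi)\in\Delta_1\times\Delta_2$ such that $pUq\ne0$ for
all idempotents $p\in A_1^1$, $q\in A_2^1$ with $\varphi(p)=\psi(q)=1$.

\begin{lemma}\label{characters}
The character space of $\E(U)$ is $\Sigma(U)$, and the Gelfand transform of
the operator \eqref{mult} is
\[
\widehat T(\varphi,\psi)=\sum_k\varphi(a_k)\psi(b_k).
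\]
\end{lemma}

\begin{proof}
A character $\chi$ of $\E(U)$ is determined, through this formula, by
$\varphi(a)=\chi(L_a)$ and $\psi(b)=\chi(R_b)$. This identifies the character
space with a compact set $\Sigma'\subset\Delta_1\times\Delta_2$. If
$\varphi(p)=\psi(q)=1$ then $\chi(L_pR_q)=1$. Hence $\Sigma'\subset\Sigma(U)$.

Let $(\varphi,\psi)\notin\Sigma'$. By Lemma \ref{scattered} this pair has a
clopen neighbourhood $V_1\times V_2$ disjoint from $\Sigma'$. Shilov's
idempotent theorem and lifting modulo the radical give idempotents $p,q$ whose
Gelfand transforms are the indicators of $V_1,V_2$. All characters of $\E(U)$
vanish at the idempotent $L_pR_q$. By Proposition \ref{known}(iii) it lies in
the radical, so it is zero. Thus $(\varphi,\psi)\notin\Sigma(U)$.
\end{proof}

\begin{theorem}\label{symbol}
The map $T\mapsto\widehat T$ extends to a contractive homomorphism from
$\M(U)$ to $C(\Sigma(U))$. For $T\in\M(U)$ put
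$\sigma_0(T)=\widehat T(\Sigma(U))$. Then
\begin{itemize}
\item[(i)] $\sigma_0(T)$ is a countable compact subset of $\sigma(T)$ and
meets every component of $\sigma(T)$;
\item[(ii)] $\sigma_0(T)=\sigma(T)$ if and only if $\sigma(T)$ is totally
disconnected. This is the case for all $T\in\E(U)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $T\in\E(U)$, Proposition \ref{known}(iii) and Lemma \ref{characters} give
$\sigma(T)=\widehat T(\Sigma(U))$. Hence
$\|\widehat T\|_\infty\le\|T\|_{\B(U)}$, and the homomorphism extends by
continuity. Each $\sigma_0(T)$ is compact, and it is countable by Lemma
\ref{scattered} applied to $\E(U)$.

Let $T_n\to T$ in $\B(U)$, where $T_n\in\E(U)$. For $\chi\in\Sigma(U)$ the
operators $T_n-\widehat T_n(\chi)$ are not invertible, so neither is their
limit. Thus $\sigma_0(T)\subset\sigma(T)$.

Let $F$ be a non-empty clopen subset of $\sigma(T)$. By Newburgh's theorem the
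distance from $F$ to $\widehat T_n(\Sigma(U))$ tends to zero. Since
$\widehat T_n\to\widehat T$ uniformly, $F$ meets $\sigma_0(T)$. A component of
$\sigma(T)$ is the intersection of the clopen sets containing it, so by
compactness it also meets $\sigma_0(T)$. This proves (i), and (ii) follows.
\end{proof}

As $T\mapsto\widehat T$ is a homomorphism, we obtain the following extension
of (\ref{comp}).

\begin{corollary}\label{components}
Let $S,T\in\M(U)$. Every component of $\sigma(S+T)$ meets
$\sigma(S)+\sigma(T)$, and every component of $\sigma(ST)$ meets
$\sigma(S)\sigma(T)$. In particular, each inclusion in \eqref{comp} holds
whenever its left side is totally disconnected.
\end{corollary}

\begin{corollary}\label{necessary}
Let $A\ne0$ be a radical hypocompact Banach algebra. Then $\Mul(A)$ has a
dense finitely quasinilpotent subalgebra, and the spectrum of each
$T\in\Mul(A)$ is connected and contains $0$.
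\end{corollary}

\begin{proof}
The only character of $A^1$ vanishes on $A$. So $\widehat T=0$ for all
$T\in\Mul(A)$, and the second assertion follows from Theorem \ref{symbol}. For
the same reason the algebra generated by all $L_a,R_a$ with $a\in A$ lies in
$\Rad(\E(A))$. By Proposition \ref{known} it is finitely quasinilpotent in the
norm of $\E(A)$, and hence in the operator norm.
\end{proof}

\subsection{Spectrally computable closures}

The next theorem strengthens \cite[Corollary 5.18]{ST}. Its hypothesis holds
when each $A_i$ is hypofinite or satisfies a polynomial identity.

\begin{theorem}\label{full}
Suppose that every non-zero prime quotient of $A_1$ and of $A_2$ has a
non-zero finite rank element or satisfies a polynomial identity. Then $\M(U)$
is commutative modulo the radical, and $\sigma(T)=\sigma_0(T)$ for all
$T\in\M(U)$. In particular, $\M(U)$ is spectrally computable.
\end{theorem}

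\begin{proof}
Let $\pi$ be a strictly irreducible representation of $\M(U)$ on a space $Y$.
We may assume that $Y$ is a Banach space and $\pi$ is continuous. The
commutant of $\pi$ consists of scalars. Let $Q$ be the quotient of $A_1$ by
the kernel of $a\mapsto\pi(L_a)$, regarded as an algebra of operators on $Y$.

If $I$ is a non-zero ideal of $Q$ or of $Q+\mathbb C1_Y$, then the span of
$IY$ is invariant under all $\pi(L_a)$ and $\pi(R_b)$. So it is dense in $Y$.
It follows that both algebras are prime. Let $R$ be the image of $\Rad(A_1)$
in $Q$. It is an ideal consisting of quasinilpotents. Suppose that $R\ne0$.

If $Q$ satisfies a polynomial identity, then so does $Q+\mathbb C1_Y$. By
Rowen's theorem \cite{Row}, every non-zero ideal of a prime algebra with a
polynomial identity contains a non-zero central element. Such an element of
$R$ commutes with $\pi(\M(U))$. It is thus a non-zero scalar, which is
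impossible.

Otherwise $Q$ has a finite rank element $a_0\ne0$. As $RY$ spans a dense
subspace, there is $r\in R$ with $a=a_0r\ne0$. The space
$aQa\subset(a_0Qa_0)r$ is finite-dimensional. The algebra $aQ\subset R$ acts
on it from the left by nilpotent operators. Hence $(aQ)^kaQa=0$ for some $k$,
so $aQ$ is nilpotent. Then $a$ generates a non-zero nilpotent ideal of $Q$,
contrary to primeness.

Thus $R=0$, and the operators $\pi(L_a)$ commute with each other. By symmetry
so do the operators $\pi(R_b)$. Therefore $\pi(\M(U))$ is commutative and
$\pi$ is a character. Consequently $\M(U)$ is commutative modulo the radical.
By Lemma \ref{characters} and continuity, each of its characters has the form
$T\mapsto\widehat T(\varphi,\psi)$. Hence
$\sigma(T)\subset\sigma_{\M(U)}(T)=\sigma_0(T)$.
\end{proof}

\subsection{Engel algebras}

A Banach algebra is \textit{Engel} if every operator $L_a-R_a$ on it is
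quasinilpotent. Such algebras are commutative modulo the radical (see
\cite[Section 5.2]{ST}). For unital algebras, the inclusion
$\sigma(\sum L_{a_k}R_{b_k})\subset\sigma(\sum a_kb_k)$ of \cite[Theorem
5.6]{ST} extends as follows.

\begin{corollary}
Let $A$ be a hypocompact Engel Banach algebra with identity $1_A$. Then
$\sigma_0(T)=\sigma_A(T1_A)$ for all $T\in\Mul(A)$. If $A$ is hypofinite, then
$\sigma(T)=\sigma_A(T1_A)$.
\end{corollary}

\begin{proof}
Let $(\varphi,\psi)\in\Sigma(A)$. Then
$\varphi(a)-\psi(a)\in\sigma(L_a-R_a)=\{0\}$, and $\varphi(1_A)=1$ because
$L_{1_A}=1$. Conversely, if $\varphi(1_A)=\varphi(p)=\varphi(q)=1$ then
$p1_Aq\ne0$. So $\Sigma(A)$ consists of the pairs $(\varphi,\varphi)$ with
$\varphi$ a character of $A$. The equality
$\widehat T(\varphi,\varphi)=\varphi(T1_A)$ holds for elementary $T$ and
extends by continuity. The last assertion follows from Theorem \ref{full}.
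\end{proof}

\section{Dense images of radical bicompact algebras}

\subsection{Weighted free algebras}\label{free}

Let $B_0$ be a finitely quasinilpotent subalgebra of a Banach algebra $B$. Let
$G_1\subset G_2\subset\cdots$ be non-empty finite sets with infinite union
$G$, and let $W$ be the set of non-empty words in the alphabet $G$. The length
of $w\in W$ is denoted by $|w|$. Its \textit{level} is the least $n$ such that
all its letters lie in $G_n$. Maps defined on letters are extended to words
multiplicatively.

Suppose that we are given maps $c:G\to B_0$, $\alpha:G\to(0,1)$,
$t_n:G_n\to(0,\infty)$ and constants $C_n\ge1$ such that
\begin{itemize}
\item[(A)] $t_{n+1}(g)\le t_n(g)/2$ for all $g\in G_n$;
\item[(B)] $\|c(w)\|\le C_nt_n(w)$ for all words $w$ of level $n$;
\item[(C)] $\sum_{g\in G}\alpha(g)^2\le1/2$.
\end{itemize}
Since $\rho(c(G_n))=0$ for all $n$, there are positive integers
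$k_1<k_2<\cdots$ such that
\begin{equation}\label{km}
\|c(w)\|\le2^{-m|w|}t_n(w)
\end{equation}
whenever $n\le m$, $w$ is a word in $G_n$, and $|w|\ge k_m$. Let $d_j$ be the
number of indices $m$ with $k_m\le j$. The sequence $d_j$ is non-decreasing
and tends to infinity. Put
\[
\theta_n(j)=\min\{1,2^{n-d_j}\},\qquad \nu_n(k)=\prod_{j=1}^k\theta_n(j).
\]
For a word $w$ in $G_n$ let $s_n(w)=t_n(w)\nu_n(|w|)$. For $w$ of level $n$
let
\[
\omega(w)=C_ns_n(w).
\]

\begin{lemma}\label{weight}
\begin{itemize}
\item[(i)] $\nu_{n+1}(k)\le2^k\nu_n(k)$, and $s_n(w)\le\omega(w)$ for every
word $w$ in $G_n$.
\item[(ii)] $\omega(uv)\le\omega(u)\omega(v)$ for all $u,v\in W$.
\item[(iii)] $\|c(w)\|\le\omega(w)$ for all $w\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first inequality holds because $\theta_{n+1}\le2\theta_n$. Together
with (A) it gives $s_{n+1}(w)\le s_n(w)$. So if $w$ has level $m\le n$, then
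$s_n(w)\le s_m(w)\le\omega(w)$.

(ii) As $\theta_n$ is non-increasing, $s_n$ is submultiplicative. Let $n$ be
the level of $uv$. Then $\omega(uv)\le C_ns_n(u)s_n(v)$. One of the two words
has level $n$, and (i) applies to the other.

(iii) Let $w$ have level $n$ and length $k$, and put $m=d_k$. If $m\le n$ then
$\nu_n(k)=1$, and we use (B). If $m>n$ then $\nu_n(k)\ge2^{-mk}$ and
$k\ge k_m$, and we use (\ref{km}).
\end{proof}

Let $\Hh$ be the Hilbert space with orthogonal basis $W$ and
\[
\|w\|=3|w|\,\omega(w).
\]
We multiply its elements as formal series in non-commuting variables.

\begin{proposition}\label{H}
\begin{itemize}
\item[(i)] $\Hh$ is a Banach algebra.
\item[(ii)] If $g\in G_n$, then the closed span of the words of level at least
$n$ is invariant under $L_g$ and $R_g$, and both restrictions have norm at
most $2t_n(g)$.
\item[(iii)] All operators $L_x$ and $R_x$, $x\in\Hh$, are compact, and $\Hh$
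is radical.
\item[(iv)] The formula $f(w)=\alpha(w)c(w)$ defines a compact contractive
homomorphism $f:\Hh\to B$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{weight}(ii),
$\|uv\|\le\frac13(|u|^{-1}+|v|^{-1})\|u\|\|v\|$. For each $w$,
\[
\sum_{uv=w}\frac19\left(\frac1{|u|}+\frac1{|v|}\right)^2
\le\frac49\cdot\frac{\pi^2}6<1 .
\]
For $x=\sum x_uu$ and $y=\sum y_vv$, the Cauchy--Schwarz inequality now gives
\[
\|xy\|^2\le\sum_w\sum_{uv=w}|x_u|^2\|u\|^2|y_v|^2\|v\|^2=\|x\|^2\|y\|^2.
\]

(ii) If $w$ has level $m\ge n$, then
\begin{equation}\label{shift}
\|gw\|=\|wg\|=\frac{|w|+1}{|w|}\,t_m(g)\,\theta_m(|w|+1)\,\|w\|
\le2t_m(g)\|w\|.
\end{equation}
Here $t_m(g)\le t_n(g)$, and $L_g$, $R_g$ send distinct words to distinct
words.

(iii) Fix $g\in G$. To see that $L_g$ and $R_g$ are compact, it suffices to
show that $\|gw\|/\|w\|$ tends to zero as $w$ leaves finite subsets of $W$. By
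(\ref{shift}) and (A), this ratio is uniformly small on high levels. Now let
$w$ run through one level, and let $n$ be the level of $gw$. By Lemma
\ref{weight}(i),
\[
\omega(gw)=C_nt_n(g)\theta_n(|w|+1)s_n(w)\le
C_nt_n(g)\theta_n(|w|+1)\,\omega(w).
\]
So the ratio tends to zero as $|w|\to\infty$. A level has only finitely many
words of each length, and compactness of $L_g,R_g$ follows. Since $G$
generates a dense subalgebra, all $L_x,R_x$ are compact.

For each $n$ we have $\nu_n(k)^{1/k}\to0$ as $k\to\infty$. Hence every $G_n$
has zero joint spectral radius in $\Hh$, and all polynomials are
quasinilpotent. So each $L_x$ is a compact limit of quasinilpotent operators.
Therefore $L_x$, and with it $x$, is quasinilpotent.

(iv) By Lemma \ref{weight}(iii) and (C),
\[
\sum_{w\in W}\frac{\|f(w)\|^2}{\|w\|^2}\le\sum_{w\in W}\alpha(w)^2
\le\sum_{k\ge1}2^{-k}=1.
\]
By the Cauchy--Schwarz inequality, $f$ is a contraction and a norm limit of
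finite rank operators. It is multiplicative on words, hence on $\Hh$.
\end{proof}

\subsection{Homomorphisms with dense range}

\begin{theorem}\label{dense}
Let $B\ne0$ be a separable Banach algebra with a dense finitely quasinilpotent
subalgebra.
\begin{itemize}
\item[(i)] There are a radical Banach algebra $A$ and a compact contractive
injective homomorphism $f:A\to B$ with dense range, such that $A$ is a
separable Hilbert space and all operators $L_a,R_a$ on $A$ are compact.
\item[(ii)] If $B$ has a bounded right approximate identity, then $A$ can be
chosen to contain a sequence $(e_n)$ such that
\begin{equation}\label{cancel}
\|L_a(1-R_{e_n})\|_{\B(A)}\to0
\end{equation}
for all $a$ in a dense subalgebra of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B_0$ be the given subalgebra, and let $b_1,b_2,\dots\in B_0$ be dense in
$B$. In both parts we construct data satisfying (A)--(C), with letters $p_n$
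such that $c(p_n)=b_n$, and put $A=\Hh/\ker f$. The properties listed in (i)
then follow from Proposition \ref{H}.

(i) Take $G_n=\{p_1,\dots,p_n\}$, $\alpha(p_n)=2^{-n}$, and $t_n=2^{-n}$ on
$G_n$. Constants $C_n$ satisfying (B) exist because $\rho(c(G_n))=0$.

(ii) By density, $B$ has a right approximate identity contained in $B_0$ and
bounded by some $\Lambda\ge1$. We construct the data two levels at a time.
Start with $G_1=G_2=\{p_1\}$, $\alpha(p_1)=1/2$, $t_1=1$, $t_2=1/2$,
$C_1=1+\sup_k\|b_1^k\|$ and $C_2=1$.

\textit{Step 1. The new letters.} Let $n\ge2$, and suppose that the data are
defined up to $G'=G_{2n-2}$. Put
\[
G_{2n-1}=G'\cup\{p_n,q_n\},\qquad G_{2n}=G_{2n-1}\cup\{r_{n,g}:g\in G'\},
\]
where all the added letters are new. Let $\alpha$ take a constant value
$\beta$ on them, so small that their contribution to the sum in (C) is at most
$2^{-n-1}$. This ensures (C). Put $\kappa=(\Lambda+1)/\beta$, and choose
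$\eps>0$ with
\begin{equation}\label{eps}
4\eps\le\frac1n\min_{g\in G'}t_{2n-2}(g),\qquad 4\eps(1+4\kappa)\le\frac1n .
\end{equation}

\textit{Step 2. An auxiliary norm.} We use the renorming of Rota and Strang
\cite{RS}. With $v$ running over all words in $G'$, including the empty word,
set
\[
\Gamma=\sup_v\eps^{-|v|}\|c(v)\|,\qquad
\|x\|'=\sup_v\eps^{-|v|}\|c(v)x\|\quad(x\in B^1).
\]
Then $1\le\Gamma<\infty$ and $\|x\|\le\|x\|'\le\Gamma\|x\|$. Let $\|b\|_*$ be
the norm of the operator $x\mapsto bx$ on $(B^1,\|\cdot\|')$. This is an
algebra norm on $B$, and
\[
\Gamma^{-1}\|b\|\le\|b\|_*\le\Gamma\|b\|,\qquad
\|c(g)\|_*\le\eps\quad(g\in G').
\]
Now choose $e\in B_0$ with $\|e\|\le\Lambda$ and
\[
\|c(g)(1-e)\|\le\beta\eps\Gamma^{-2}\qquad(g\in G').
\]
For a non-empty word $v=v'g$ we have $c(v)ex=c(v)x-c(v')c(g)(1-e)x$. Hence
\[
\eps^{-|v|}\|c(v)ex\|\le\|x\|'+\beta\Gamma^{-1}\|x\|\le2\|x\|'.
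\]
Also $\|ex\|\le\Lambda\|x\|'$. Thus $\|e\|_*\le\Lambda+1$. The point is that
this bound does not depend on $\eps$.

\textit{Step 3. The remaining data.} Put
\[
c(p_n)=b_n,\qquad c(q_n)=\beta^{-1}e,\qquad
c(r_{n,g})=\beta^{-1}\alpha(g)c(g)(1-e).
\]
These elements lie in $B_0$, and $\|c(q_n)\|_*\le\kappa$,
$\|c(r_{n,g})\|_*\le\eps/\Gamma$. Define
\[
t_{2n}(g)=t_{2n}(r_{n,g})=\eps\quad(g\in G'),\qquad t_{2n}(q_n)=\kappa,\qquad
t_{2n}(p_n)=\|b_n\|_*+1.
\]
Let $t_{2n-1}=2t_{2n}$ on $G_{2n-1}$, and put $C_{2n-1}=\Gamma$, $C_{2n}=1$.

Condition (A) follows from (\ref{eps}). Every word $w$ in $G_{2n}$ satisfies
$\|c(w)\|\le\Gamma\|c(w)\|_*\le\Gamma t_{2n}(w)$, which gives (B) on level
$2n-1$. A word of level $2n$ contains some $r_{n,g}$, and this letter
contributes an additional factor $\Gamma^{-1}$. So (B) holds on level $2n$
too. The construction of the data is complete.

\textit{Step 4. Proof of \eqref{cancel}.} Let $e_n$ be the image of $q_n$ in
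$A$. Fix $n\ge2$ and keep the notation of the $n$th stage. We have $f(q_n)=e$
and
\begin{equation}\label{relation}
f(r_{n,h})=f(h-hq_n)\qquad(h\in G').
\end{equation}
Write $\Hh=\Hh'\oplus\Hh''$, where $\Hh'$ is the closed span of the words in
$G'$ and $\Hh''$ is that of the words of level at least $2n-1$. For a word
$w=vh$ in $G'$ with last letter $h$, put $\Theta w=vr_{n,h}$. If $|w|=k$, then
Lemma \ref{weight}(i) and (\ref{eps}) give
\[
\omega(\Theta w)=\eps^k\nu_{2n}(k)\le(4\eps)^k\nu_{2n-2}(k)
\le n^{-k}s_{2n-2}(w)\le n^{-1}\omega(w).
\]
The map $\Theta$ preserves length and is injective on words. So it extends to
an operator $\Hh'\to\Hh$ of norm at most $1/n$.

Let $g\in G'$ and $x=x'+x''\in\Hh'\oplus\Hh''$. By (\ref{relation}),
\[
g(x-xq_n)\equiv g\,\Theta x'+g(x''-x''q_n)\pmod{\ker f}.
\]
The first term on the right has norm at most $\|g\|\|x\|/n$. By Proposition
\ref{H}(ii), the restrictions of $L_g$ and $R_{q_n}$ to $\Hh''$ have norms at
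most $4\eps$ and $4\kappa$. By (\ref{eps}) the second term has norm at most
$\|x\|/n$. Passing to the quotient, we get
\[
\|L_a(1-R_{e_n})\|_{\B(A)}\le(\|g\|+1)/n,
\]
where $a$ is the image of $g$. Each letter belongs to $G_{2n-2}$ for all large
$n$. So (\ref{cancel}) holds for the images of letters, and therefore for the
algebra they generate.
\end{proof}

\begin{corollary}\label{perm}
For a separable Banach algebra $B$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $B$ has a dense finitely quasinilpotent subalgebra.
\item[(ii)] There is a bounded homomorphism with dense range from a radical
bicompact Banach algebra to $B$.
\item[(iii)] There is such a homomorphism from a radical hypocompact Banach
algebra.
\end{itemize}
Some non-zero $C^*$-algebra satisfies these conditions. Consequently, a
radical bicompact Banach algebra need not be permanently radical.
\end{corollary}

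\begin{proof}
Theorem \ref{dense} gives (i)$\Rightarrow$(ii), and Proposition \ref{known}
gives (ii)$\Rightarrow$(iii)$\Rightarrow$(i). The $C^*$-algebra is supplied by
Lemma \ref{read}.
\end{proof}

\subsection{Closed subalgebras of hypocompact algebras}

\begin{proposition}
There is a hypocompact Banach algebra with a non-zero closed subalgebra that
has no non-zero compact elements.
\end{proposition}

\begin{proof}
Take any algebra $\Hh$ from Section \ref{free} and the $\Hh$-bimodule
$X=c_0(G,\Hh^1)$. Give $\Hh\oplus X$ the $\ell_1$-norm and the product
$(a,x)(b,y)=(ab,ay+xb)$. The ideal $X$ has zero multiplication and the
quotient by it is bicompact. So this algebra is hypocompact.

For $g\in G$ let $\partial_g$ be the derivation of formal series given on
words by $\partial_gw=\sum_{w=ugv}uv$, where $u,v$ may be empty. Each
coefficient of $\partial_ga$ is a finite sum of coefficients of $a$. Hence
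\[
C=\{(a,x):x_g=\|g\|\,\partial_ga\text{ for all }g\in G\}
\]
is a closed subalgebra. It contains the elements $z_g=(g',\delta_g)$ of norm
$2$, where $g'=g/\|g\|$ and $\delta_g$ equals $1$ at $g$ and $0$ elsewhere.

Let $0\ne z=(a,x)\in C$. Then $a\ne0$, and considering a shortest word in the
support of $a$ shows that $a^2\ne0$. The $g$th coordinate of the second
component of $zz_gz$ is $ag'x_g+a^2+x_gg'a$. It tends to $a^2$ as $g$ leaves
finite subsets of $G$. But coordinates tend to zero uniformly on a precompact
subset of $X$. So $z$ is not a compact element of $C$.
\end{proof}

\section{Generalized multiplication operators with prescribed spectra}

\subsection{Realization of Banach algebras in $\Mul(V)$}\label{ssreal}

Let $X$ be a Banach space. Let $B\ne0$ be a separable closed subalgebra of
$\B(X)$ with a dense finitely quasinilpotent subalgebra and a bounded right
approximate identity. Take $A$, $f$ and $e_n$ from Theorem \ref{dense}(ii). As
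in \cite[Theorem 5.20]{ST}, form the Banach algebra $\A=A\oplus X$, here with
the $\ell_1$-norm, under the product
\[
(a,x)(a',x')=(aa',f(a)x').
\]
For $b\in B$ let $\widetilde b$ be the operator $0\oplus b$ on $\A$.

\begin{theorem}\label{real}
\begin{itemize}
\item[(i)] $\A$ is radical and bicompact. It is topologically anti-isomorphic
to a Volterra algebra $V$ on $H\oplus X$, where $H$ is a separable Hilbert
space.
\item[(ii)] $\Mul(\A)=J\oplus\{\widetilde b:b\in B\}$, where $J$ is a closed
ideal consisting of compact quasinilpotent operators. If $B$ is semisimple,
then $J=\Rad(\Mul(\A))$.
\item[(iii)] $\sigma(\widetilde b)=\sigma(b)$ for all $b\in B$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $(a,x)^{k+1}=(a^{k+1},f(a^k)x)$, the algebra $\A$ is radical. The
operators $R_{a'}$ on $A$ and the map $f$ are compact. So every right
multiplication on $\A$ is compact, and $\A$ is bicompact. The right regular
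representation of $\A$ on $\A^1=(\mathbb C\oplus A)\oplus X$ is an isometric
anti-homomorphism. Its image $V$ is a Volterra algebra, and
$\mathbb C\oplus A$ is a Hilbert space under an equivalent norm.

(ii) For $a\in A$ we have
\begin{equation}\label{key}
L_{(a,0)}(1-R_{(e_n,0)})=L_a(1-R_{e_n})\oplus f(a).
\end{equation}
By (\ref{cancel}), $0\oplus f(a)\in\Mul(\A)$ for all $a$ in a dense subalgebra
of $A$. Since $f$ has dense range, $\widetilde b\in\Mul(\A)$ for every
$b\in B$.

Right multiplications vanish on $X$, and $L_{(a,x)}=L_a\oplus f(a)$. Hence
$r(T)=T|_X$ is a contractive homomorphism from $\Mul(\A)$ to $B$, with
$r(\widetilde b)=b$. This gives the direct sum, with $J=\ker r$.

The operator $T-\widetilde{r(T)}$ is compact when $T$ is a left
multiplication, and also when $T$ is a product involving a right
multiplication. By linearity and continuity it is compact for all
$T\in\Mul(\A)$. So $J$ consists of compact operators. Their spectra are
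connected and contain $0$ by Corollary \ref{necessary}, so they are
quasinilpotent. Thus $J$ lies in the radical, and it equals the radical when
the quotient $B$ is semisimple.

(iii) Clearly $\sigma(\widetilde b)=\{0\}\cup\sigma(b)$. Being a limit of
quasinilpotents, $b$ is not invertible.
\end{proof}

The anti-isomorphism in (i) interchanges left and right multiplications. It
therefore implements a similarity between $\Mul(\A)$ and $\Mul(V)$, so (ii)
and (iii) transfer to $V$.

We can now describe the separable closed subalgebras of all algebras
$\Mul(V)$. The restriction found in Corollary \ref{necessary} turns out to be
the only one.

\begin{corollary}
For a separable Banach algebra $C$ the following conditions are equivalent,
where an embedding is a topological isomorphism onto a closed subalgebra.
\begin{itemize}
\item[(i)] $C$ embeds in $\Mul(V)$ for a Volterra algebra $V$ on a Banach
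space.
\item[(ii)] $C$ embeds in $\Mul(A)$ for a radical hypocompact Banach algebra
$A$.
\item[(iii)] $C$ embeds in a Banach algebra $B$ with a dense finitely
quasinilpotent subalgebra $B_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Closed algebras of compact operators are bicompact \cite{Vala}, so (i) implies
(ii). By Corollary \ref{necessary}, (ii) implies (iii).

Assume (iii). Passing to a countably generated subalgebra of $B_0$, we may
suppose that $B$ is separable. By Lemma \ref{read} there is a non-zero
separable $C^*$-algebra $R$ with a dense locally nilpotent subalgebra $R_0$.
Represent $R$ faithfully and non-degenerately on $\ell_2$, and let
$\mathcal K$ be the algebra of compact operators on $\ell_2$. Form the
semidirect product $B'=R\oplus(B\widehat\otimes\mathcal K)$, in which $R$ acts
on the factor $\mathcal K$ from both sides. A positive contractive approximate
identity of $R$ is an approximate identity of $B'$. For a rank one orthogonal
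projection $p$, the map $b\mapsto b\otimes p$ embeds $B$ in $B'$.

We check that the dense subalgebra $R_0\oplus(B_0\otimes\mathcal K)$ is
finitely quasinilpotent. Each finite subset of it lies in the span of a set
$N\cup\{b_i\otimes k_i\}$, where $N\subset R_0$ and $M=\{b_i\}\subset B_0$ are
finite, and the $k_i$ and the elements of $N$ are contractions. Let
$N^m=\{0\}$. A non-zero product of $l>m$ elements of this set has $j\ge l/m-1$
factors of the form $b_i\otimes k_i$, and its norm is at most $\|M^j\|$. Since
$\rho(M)=0$, the set has zero joint spectral radius.

Now apply Theorem \ref{real} to $B'$, acting on $X=(B')^1$ by left
multiplications.
\end{proof}

\subsection{Volterra algebras on Hilbert space}

\begin{theorem}\label{hilbert}
There is a Volterra algebra $V$ on $\ell_2$ with the following properties.
\begin{itemize}
\item[(i)] $\Mul(V)$ is the direct sum of its radical and a closed subalgebra
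isomorphic to a non-zero $C^*$-algebra. In particular, it is not radical.
\item[(ii)] A set $K\subset\mathbb C$ is the spectrum of an element of
$\Mul(V)$ if and only if $K$ is compact, connected and contains $0$.
\item[(iii)] There are $S,T\in\Mul(V)$ with
\[
S^2=T^2=0,\qquad\sigma(S+T)=[-1,1],\qquad\sigma(ST)=[0,1].
\]
Thus both inclusions \eqref{comp} fail in $\Mul(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B\subset\B(X)$ be the algebra of Lemma \ref{read} for $\Cc=\Ot$. Being a
$C^*$-algebra, it is semisimple and has a bounded approximate identity. Since
$X$ is a separable infinite-dimensional Hilbert space, Theorem \ref{real}
gives a Volterra algebra $V$ on $\ell_2$ satisfying (i). It also gives a
spectrum preserving embedding of $B\supset C_0((0,1],\Ot)$ in $\Mul(V)$.

(ii) The condition is necessary by Corollary \ref{necessary}. Conversely,
given such a set $K$, apply Lemma \ref{paths} with $E=\{0\}$. The path
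$\gamma_0$ belongs to $C_0((0,1],\Ot)$, and its spectrum is
$\bigcup_s\sigma(\gamma_0(s))=K$.

(iii) Put $v=v_1v_2^*\in\Ot$. Then $v^2=0$, $\sigma(v+v^*)=\{-1,1\}$ and
$\sigma(vv^*)=\{0,1\}$. Let $S$ and $T$ correspond to the functions
$s\mapsto sv$ and $s\mapsto sv^*$.
\end{proof}

\subsection{Algebras commutative modulo the radical}

We finish with the converse of Theorem \ref{symbol}(i).

\begin{theorem}\label{pairs}
For non-empty compact sets $E\subset K\subset\mathbb C$ the following
conditions are equivalent.
\begin{itemize}
\item[(i)] There are a hypocompact Banach algebra $\A'$ commutative modulo the
radical and an operator $T\in\M(\A')$ with $\sigma(T)=K$ and $\sigma_0(T)=E$.
\item[(ii)] $E$ is countable and meets every component of $K$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{symbol} shows that (i) implies (ii). Assume (ii). Since scalars
may be added to $T$, we can suppose that $0\in E$.

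The paths of Lemma \ref{paths} combine into a norm continuous path
$\gamma(s)=(\gamma_\lambda(s))_{\lambda\in E}$ of normal elements of
$\ell_\infty(E,\Ot)$. Let $\Cc$ be the unital $C^*$-algebra generated by its
values. It is separable, and $d=\gamma(0)$ is a central element with spectrum
$E$. Every $\gamma(s)$ has spectrum in $K$, and the spectrum of $\gamma(1)$
contains $\bigcup_{\lambda\in E}K_\lambda=K$. So $\gamma$ has spectrum $K$ in
$C([0,1],\Cc)$.

Take $B\subset\B(X)$ from Lemma \ref{read} for this $\Cc$, and regard $d$ as a
constant function. Then $b=\gamma-d\in B$, and the algebra
$D=C^*(1,d)\cong C(E)$ acts on $X$ and commutes with $B$. Let $\A=A\oplus X$
be as in Section \ref{ssreal}. Give $\A'=A\oplus X\oplus D$ the $\ell_1$-norm
and the product of upper triangular matrices:
\[
(a,x,u)(a',x',u')=(aa',\ f(a)x'+u'x,\ uu').
\]
Then $\A$ is a closed radical bicompact ideal of $\A'$ with quotient $C(E)$.
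Each non-empty closed subset of $E$ has an isolated point, so $C(E)$ is
hypocompact. Hence $\A'$ is hypocompact and commutative modulo the radical.

As in (\ref{key}), on $\A'$ we have
\[
L_{(a,0,0)}(1-R_{(e_n,0,0)})=L_a(1-R_{e_n})\oplus f(a)\oplus0.
\]
So $S=0\oplus b\oplus0$ lies in the closure of the set of these operators.
Their symbols vanish, because $(a,0,0)\in\Rad(\A')$. Thus $S\in\Mul(\A')$ and
$\widehat S=0$. Put
\[
T=S+R_{(0,0,d)}=0\oplus\gamma\oplus L_d .
\]
Then $\sigma(T)=\{0\}\cup K\cup E=K$. Finally, by Theorem \ref{symbol}(ii),
\[
\sigma_0(T)=\sigma_0(R_{(0,0,d)})=\sigma(R_{(0,0,d)})=\{0\}\cup E=E.\qedhere
\]
\end{proof}

\end{document}
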